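\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\smallskip\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}

\newcommand{\ML}{\mathsf{MATLANG}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\eig}{\mathsf{eigen}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ray}{\operatorname{ray}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Res}{\operatorname{Res}}
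\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

\title{On the Power of Eigenvectors\\ in Matrix Queries on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brijder, Geerts, Van den Bussche, and Weerwag (ICDT 2018, TODS 2019) introduced the matrix
query language $\ML$ and two extensions of it, one by matrix inversion and one by an operation
that returns an arbitrary basis of eigenvectors. They asked whether the second extension
expresses a Boolean query, or a generic graph query, that the first does not.
We prove that it does. A single eigendecomposition, combined with arithmetic and comparisons,
decides a graph property that is expressible neither with inversion and arbitrary pointwise
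functions nor in fixed-point logic with counting.
We also establish a limit on the power of eigenvectors: the existence of a 4-clique remains
inexpressible, and deciding it on $n$-vertex graphs takes $\Omega(\log n)$ nested
eigendecompositions. The same bound holds for $(k+1)$-cliques if everything definable in
$k$-variable counting logic may be computed for free. As a consequence, the nesting depth of
eigendecompositions gives rise to an infinite hierarchy of graph properties.
\end{abstract}

\section{Introduction}\label{s:intro}

Many graph algorithms are short scripts for a linear algebra package. They start from the
adjacency matrix, multiply and transpose matrices, apply functions to the entries, solve linear
systems, and compute eigenvectors. To study what such scripts can do,
Brijder, Geerts, Van den Bussche, and Weerwag \cite{BGVW} introduced the query language $\ML$,
a counterpart of the relational algebra for matrices.

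The basic language is well understood. It cannot express the existence of a 4-clique
\cite{BGVW}, and Geerts \cite{Geerts} proved that it distinguishes two graphs exactly when the
3-variable counting logic does or, equivalently, when the 2-dimensional Weisfeiler-Leman
algorithm (2-WL) does. The extension $\ML+\inv$ by matrix inversion expresses more queries,
for example connectivity \cite{BGVW}. It does not distinguish more pairs of graphs, because
the inverse of a matrix is a polynomial in this matrix whose coefficients are determined by
closed walk counts.

The extension $\ML+\eig$ is of a different nature. The operation $\eig$ returns a basis of
eigenvectors, and such a basis is not unique. An expression is therefore said to express a query
only if it returns the correct answer whichever bases it is given. Brijder et al.\ show that
$\eig$ can simulate $\inv$. It can also produce irrational numbers from rational input, but
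this says nothing about queries with a yes-or-no answer. They put forward the following question,
which is stated in the abstracts of both \cite{BGVW} and \cite{BGVWrecord}:
\begin{quote}
\emph{Is there a Boolean query about matrices, or a generic query about graphs, that is expressible
in $\ML+\eig$ but not in $\ML+\inv$?}
\end{quote}
They conjecture a positive answer. Later work has strengthened $\ML$ in other ways, by loops
that expose the order of the rows \cite{GMRV} and, recently, by order-independent loops and a
witness operator \cite{Loops}. To our knowledge, the question about $\eig$ has remained open,
and no graph property has been proved inexpressible in $\ML+\eig$.

The known results on spectral graph invariants do not decide the matter.
F\"urer \cite{Fuerer10} and Rattan and Seppelt \cite{RS} bound the strength of invariants built
from the orthogonal projections onto eigenspaces by that of 2-WL, and similar bounds hold for
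spectral graph neural networks \cite{ZZM,HDS}. All these bounds use the fact that the
projections are canonical. A basis of eigenvectors is not canonical. It breaks symmetries of
the graph, and an expression may profit from this as long as its final answer does not depend on
the basis.

We answer the question affirmatively in Section~\ref{s:upper}. One call of $\eig$ suffices, and
the only pointwise functions needed are arithmetic operations and comparison. The property
we obtain is inexpressible in $\ML+\inv$ for every choice of pointwise functions. In fact, it is
not definable in counting logic with any fixed number of variables (Theorem~\ref{thm:upper}).
The proof uses eigenvectors to order the vertices of suitably padded Cai-F\"urer-Immerman
graphs \cite{CFI}, after which their twist is found by counting edges.
In Section~\ref{s:mult} we note that $\mu$ calls of $\eig$ order the vertices of any graph whose
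eigenvalues have multiplicity at most $\mu$. Hence, in contrast to Geerts's theorem, any two
non-isomorphic graphs are distinguishable in $\ML+\eig$ (Corollary~\ref{cor:iso}).

These results suggest that $\eig$ might be strong enough to express every graph property,
at least if arbitrary pointwise functions are allowed. In Section~\ref{s:lower} we prove that this
is not so. The 4-clique query stays inexpressible, and a correct answer on $n$-vertex graphs
requires $\Omega(\log n)$ nested calls of $\eig$, however many other operations are used.
The bound extends to $(k+1)$-cliques and to programs that may run $(k-1)$-WL between the calls
(Theorem~\ref{thm:lower}).

For the lower bound we have to choose the eigenvectors so that they break as little symmetry
as possible. A matrix of eigenvectors can commute with a permutation group only if each eigenspace
is a permutation module of this group. Our main lemma (Lemma~\ref{lem:main}) shows that this can
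be achieved in a graph with many isomorphic components by giving up the symmetries of all but a constant
fraction of them. The idea of passing to a subgroup over which a module becomes induced is
familiar from the shift theorem for FI-modules \cite{Nagpal}; our argument is direct
and does not use that theory. Once the symmetries of one component have survived all calls of
$\eig$, we twist this component and transport the entire computation to the twisted graph.

\section{Preliminaries}\label{s:prel}

Graphs are finite, simple, and undirected. A graph on a set $V$ of $n$ vertices is given by its
adjacency matrix $A$. A \emph{graph property} is a class of graphs closed under isomorphism.
We write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones
vector, and $\circ$ for the entrywise product. The bracket $[\varphi]$ equals 1 if the
condition $\varphi$ holds and 0 otherwise.

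\subsection{Matrix expressions}\label{ss:expr}

We recall the definitions of \cite{BGVW}. An expression of $\ML$ is built from the input matrix
by conjugate transposition $M^*$, matrix multiplication, forming the vector $\one$ with as many
rows as a given matrix, turning a vector $v$ into the diagonal matrix $\diag(v)$, and
\emph{pointwise application} of a function $\bC^r\to\bC$ to $r$ matrices of the same type.
Intermediate results can be named and reused. On an $n\times n$ input, each intermediate result
has one of the types $n\times n$, $n\times1$, $1\times n$, and $1\times 1$.
An expression of type $1\times1$ is a \emph{sentence}.

Two further operations apply to square matrices. The value of $\inv(M)$ is $M^{-1}$ if $M$ is
invertible and the zero matrix otherwise. If $M$ is diagonalizable, a \emph{legal value} of
$\eig(M)$ is any matrix whose columns form a basis of eigenvectors of $M$ in which
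eigenvectors of the same eigenvalue are orthogonal. Otherwise the only legal value is the zero
matrix. A \emph{run} of an expression chooses a legal value at every call of $\eig$.
A sentence \emph{expresses} a graph property if every run returns 1 on the graphs with this
property and every run returns 0 on the other graphs.

The input has \emph{spectral depth} 0. The spectral depth of an intermediate result is the maximum
of the spectral depths of its arguments, plus one if the operation is $\eig$.

The \emph{basic functions} are the constants from $\mathbb{Q}(i)$, addition, subtraction,
multiplication, the reciprocal (with $1/0=0$), and the comparison that returns 1 on $(a,b)$ if
$a,b$ are real and $a\le b$, and returns 0 otherwise. All of them are semi-algebraic.
Given real vectors $v$ and $w$, we get the matrix with entries $[v(x)\le w(y)]$ by comparing
$v\one^*$ with $\one w^*$. Boolean combinations of such conditions are pointwise polynomials,
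and multiplication by $\one$ counts their solutions. The diagonal of $M$ is $(M\circ I)\one$,
and the conjugate of a vector $v$ is $\diag(v)^*\one$. We use these constructions without
further mention. For a Hermitian matrix $N$ and an invertible matrix $U$, they give the real vector of
Rayleigh quotients
$$
\ray(N,U)(j)=\frac{(U^*NU)(j,j)}{(U^*U)(j,j)}.
$$
If $U$ is a legal value of $\eig(N)$, this vector lists the eigenvalues of $N$ with
their multiplicities.

\subsection{Counting logic and $k$-programs}\label{ss:programs}

Let $k\ge3$, and let $\cM=(M_1,\dots,M_r)$ and $\cM'=(M'_1,\dots,M'_r)$ be tuples of square matrices
indexed by sets $V$ and $V'$ of the same size. The \emph{bijective $k$-pebble game} \cite{Hella}
is played with $k$ pairs of pebbles. In each round Spoiler picks up a pair, Duplicator chooses a
bijection $V\to V'$, and Spoiler puts the pair on an element and its image. Duplicator wins if,
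at all times, any two pebbled pairs $(x,x')$ and $(y,y')$, equal or not, satisfy $[x=y]=[x'=y']$ and
$M_i(x,y)=M'_i(x',y')$ for all $i$. We write $\cM\equiv_k\cM'$ if Duplicator wins from the empty
position, and $(\cM,x,y)\equiv_k(\cM',x',y')$ if she wins from the position $\{(x,x'),(y,y')\}$.
For graphs, $\equiv_k$ is equivalence in the $k$-variable counting logic and also
indistinguishability by $(k-1)$-WL \cite{CFI,Hella}.

An operation $\Phi$ that maps tuples of $n\times n$ matrices to $n\times n$ matrices is
\emph{$k$-invariant} if
$$
(\cM,x,y)\equiv_k(\cM',x',y')\quad\text{implies}\quad\Phi(\cM)(x,y)=\Phi(\cM')(x',y').
$$
No computability is assumed. Two facts follow directly from the definition.
First, a winning position for $\cM$ and $\cM'$ remains winning when $\Phi(\cM)$ and $\Phi(\cM')$
are appended to the tuples. Second, a permutation matrix that commutes with all matrices in $\cM$
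commutes with $\Phi(\cM)$.

A \emph{$k$-program} for $n$-vertex graphs is a finite list of assignments. It starts with
$M_0=A$, and each later matrix is obtained from earlier ones by a $k$-invariant operation or by
$\eig$. Runs and spectral depth are defined as above. The \emph{output} of a run is the multiset
of entries of its last matrix. If the tuples of matrices computed in two runs are
$\equiv_k$-equivalent, then the outputs are equal.

The next lemma is essentially the known simulation of $\ML$ by three variables \cite{BGVW,Geerts}.

\begin{lemma}\label{lem:translate}
For every $n$ and every sentence of $\ML+\inv+\eig$ with arbitrary pointwise functions, there is
a $3$-program of no larger spectral depth whose every run on an $n$-vertex graph ends with a
matrix $cJ$, where $c$ is the result of some run of the sentence.
\end{lemma}

\begin{proof}
The constants $I$ and $J$, conjugate transposition, and pointwise applications are 3-invariant.
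So is the matrix product: Duplicator's bijection for the third pebble matches the summands of
$\sum_zM_1(x,z)M_2(z,y)$ with the corresponding summands on the other side.

Represent a column vector $v$ by $v\one^*$, a row vector $w$ by $\one w$, and a scalar $c$ by $cJ$.
A product with inner dimension $n$ then becomes a matrix product, a product with inner dimension 1
becomes an entrywise product, and $\diag(v)$ becomes $I\circ v\one^*$.
On scalars, $\inv$ is a pointwise function, and we let $\eig$ return the legal value 1.
For an $n\times n$ matrix $M$ we have $J(I\circ M)J=\operatorname{tr}(M)J$. By Newton's identities,
the traces of $M,\dots,M^n$ determine the characteristic polynomial of $M$.
By the Cayley-Hamilton theorem, $\inv(M)$ is therefore a composition of the operations above.
\end{proof}

\section{Eigenvectors are stronger than inversion}\label{s:upper}

A \emph{degree class} of a graph $G$ is a maximal set of vertices of equal degree.
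A \emph{transversal} is a set $R$ with exactly one vertex in each degree class, and $e(R)$ denotes the
number of edges within $R$. We call $G$ \emph{odd} if $e(R)$ is odd for every transversal $R$.

Let $D$ be the diagonal matrix of degrees, let $E(x,y)=[\deg x=\deg y]$, and set
\begin{equation}\label{eq:M}
M=E\circ(ADA)+n^3D.
\end{equation}
This real symmetric matrix is block diagonal with one block for each degree class.
We call $G$ \emph{resolved} if every degree class has at most four vertices and $M$ has $n$
distinct eigenvalues. Let $\cQ$ be the property of being both resolved and odd.

\begin{theorem}\label{thm:upper}\hfill
\begin{enumerate}[\bf 1.]
\item
$\cQ$ is expressed by a sentence of $\ML+\eig$ that uses only basic functions and calls $\eig$ once.
\item
For every $k$ there are graphs $G\in\cQ$ and $H\notin\cQ$ with $G\equiv_kH$.
\end{enumerate}
\end{theorem}

We first derive the answer to the question of Brijder et al.

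\begin{corollary}\label{cor:answer}
There are a Boolean query about matrices and a generic query about graphs that are expressible
in $\ML+\eig$ with basic functions but not in $\ML+\inv$ with arbitrary pointwise functions.
Moreover, $\cQ$ is not definable in fixed-point logic with counting.
\end{corollary}

\begin{proof}
A sentence of $\ML+\inv$ translates by Lemma~\ref{lem:translate} into a 3-program without $\eig$.
It therefore has the same value on $\equiv_3$-equivalent graphs and, by Part~2, does not express $\cQ$.
Similarly, each sentence of fixed-point logic with counting is invariant under $\equiv_k$ for
some $k$; see \cite{Otto}.

Whether a complex square matrix is the adjacency matrix of a graph can be tested with basic functions.
Multiplying the sentence of Part~1 by the result of this test gives a sentence whose value is
independent of the run on every square matrix. This is the Boolean query.
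Multiplying further by the input matrix gives the generic graph query that returns the edge relation
for the graphs in $\cQ$ and the empty relation otherwise. An expression of $\ML+\inv$ for it
would distinguish the graphs of Part~2 by the sum of the entries of its result.
\end{proof}

\subsection{Proof of Part 1 of Theorem \ref{thm:upper}}

The sentence computes $M$, calls $U=\eig(M)$, and forms the vectors $\lambda=\ray(M,U)$ and
$\delta=\ray(D,U)$. The graph is resolved exactly when the entries of $E\one$ are at most 4
and the entries of $\lambda$ are pairwise distinct. The outcome of this test does not depend on the
run, and the final result will be multiplied by it. We may thus assume that $G$ is resolved.

\paragraph{Ordering the vertices.}
Since $M$ is block diagonal and has simple eigenvalues, column $j$ of $U$ is supported on one degree
class, namely the class of degree $\delta(j)$. A class $C$ supports exactly $|C|$ columns,
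and these form an invertible $|C|\times|C|$ block of $U$. Number the columns within each block by
$$
p(j)=|\{j':\delta(j')=\delta(j),\ \lambda(j')\le\lambda(j)\}|\in\{1,2,3,4\}.
$$
For $s=1,\dots,4$, let $v_s$ be the product of $U$ and the vector with entries $[p(j)=s]$.
Then $(v_1(x),\dots,v_4(x))$ is the row of $x$ in its block, padded with zeros.
The rows of an invertible matrix are distinct. Hence the real tuples
$$
\big(\deg x,\ \operatorname{Re}v_1(x),\ \operatorname{Im}v_1(x),\ \dots,\
\operatorname{Re}v_4(x),\ \operatorname{Im}v_4(x)\big),\qquad x\in V,
$$
are pairwise distinct. Their lexicographic order is a fixed Boolean combination of comparisons.
By counting the tuples that do not exceed the tuple of $x$, we obtain a vector $\rho$ that is a
bijection from $V$ to $\{1,\dots,n\}$.

The bijection $\rho$ depends on the run. It remains to decide whether $G$ is odd in a way that
is correct for every bijection.

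\paragraph{Testing all transversals at once.}
Let $R$ consist of the $\rho$-least vertex of each degree class, and let $u$ be its indicator vector.
Define
$$
B=A-A\circ E,\qquad N=I-E\diag(u),\qquad \beta=NBu,\qquad K=NBN^*.
$$
Row $x$ of $N$ is the unit vector of $x$ minus the unit vector of the member of $R$ in the class of $x$.

\begin{claim}\label{cl:odd}
$G$ is odd if and only if $e(R)$ is odd and all entries of $\beta$ and $K$ are even.
\end{claim}

\begin{subproof}
Let $R'$ be a transversal with indicator vector $u'$. Then $u'=u+N^*u'$ and $e(R')=\frac12u'^*Bu'$.
The matrix $K$ is symmetric, and $K(x,y)=0$ whenever $x$ and $y$ are in the same class, because $B$
vanishes within classes. Therefore
\begin{equation}\label{eq:eR}
e(R')=e(R)+\sum_{x\in R'}\beta(x)+\sum_{\{x,y\}\subseteq R',\ x\ne y}K(x,y).
\end{equation}
This proves the ``if'' direction. For the converse, note that $\beta(x)$ and row $x$ of $K$ vanish
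for $x\in R$. If $G$ is odd, then \eqref{eq:eR} for the transversals that differ from $R$ in one class
shows that $\beta$ is even. For those that differ from $R$ in two classes, it then shows that $K$ is even.
\end{subproof}

The entries of $K$ lie between $-2$ and $2$, so an entry is odd exactly when its square is 1.
For an integer vector $v$ with entries between $-n$ and $n$, the vector
$$
\odd(v)(x)=\sum_{y\in V}\big[v(x)^2=(2\rho(y)-1)^2\big]
$$
indicates the odd entries of $v$. This settles the test for $\beta$. Finally, $e(R)$ is the sum of the
entries of the vector
$$
h(x)=u(x)\sum_{y\in V}A(x,y)\,u(y)\,[\rho(y)<\rho(x)].
$$
So $e(R)$ has the same parity as the sum of the entries of $\odd(h)$. This sum is at most $n$,
and one more application of $\odd$ finds its parity. Only basic functions have been used.
\qed

\begin{remark}\label{rem:types}
In \cite{BGVW} the result of $\eig$ has the same type as its argument, so that the columns of $U$
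are indexed by the vertices. Our sentence never identifies a column index of $U$ with a vertex.
Hence Corollary~\ref{cor:answer} also holds if the eigenvectors are indexed by a new set of their own.
\end{remark}

\subsection{Proof of Part 2 of Theorem \ref{thm:upper}}

We recall the construction of Cai, F\"urer, and Immerman \cite[Section~6]{CFI}.
Let $\Theta$ be a connected cubic graph, let $f_0$ be one of its edges, and let $\partial w$ be the
set of edges at a vertex $w$. For $\varepsilon\in\bF_2$, the graph $\Theta_\varepsilon$ has a
\emph{middle vertex} $(w,a)$ for each $w$ and each $a\in\bF_2^{\partial w}$ of even weight, and an
\emph{end vertex} $(w,f,i)$ for each $f\in\partial w$ and $i\in\bF_2$. The vertex $(w,a)$ is adjacent to
$(w,f,a_f)$ for all $f\in\partial w$. For each edge $f=ww'$, the vertex $(w,f,i)$ is adjacent to
$(w',f,i+\varepsilon[f=f_0])$. Both graphs are cubic. Their color classes $C_1,\dots,C_\ell$ are
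the quadruples of middle vertices with the same $w$ and the pairs of end vertices with the same $w$ and~$f$.

The result of \cite{CFI} that we need is this: for every $k$ there is a $\Theta$ such that Duplicator wins
the $k$-pebble game on $\Theta_0$ and $\Theta_1$ with bijections that preserve each color class.

Fix such a $\Theta$. For $j=1,\dots,\ell$, add to $\Theta_\varepsilon$ two new non-adjacent vertices and
join both to all vertices of $C_1\cup\dots\cup C_j$. Call the resulting uncolored graph $G_\varepsilon$.
Extending Duplicator's bijections by the identity on the new vertices shows that $G_0\equiv_kG_1$.
The vertices of $C_i$ have the odd degree $3+2(\ell-i+1)$, and those of the $j$-th new pair have the
even degree $|C_1|+\dots+|C_j|$. Thus the degree classes are the color classes and the new pairs.

\begin{claim}\label{cl:resolved}
$G_0$ and $G_1$ are resolved.
\end{claim}

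\begin{subproof}
Each block of $E\circ(ADA)$ is positive semidefinite and has trace at most $4n^2<n^3$. By \eqref{eq:M},
different blocks of $M$ have no common eigenvalue, and it suffices to consider the blocks of $E\circ(ADA)$
one at a time. The two vertices of a class of size 2 have a common neighbor. The corresponding block
is a symmetric $2\times2$ matrix with a nonzero off-diagonal entry, so its eigenvalues are distinct.

Now consider the middle vertices at $w$. For $f\in\partial w$, let $\chi_f(a)=(-1)^{a_f}$, and let
$d_f$ be the degree of the end vertices $(w,f,i)$. The block equals
$$
cJ+\sum_{f\in\partial w}\frac{d_f}2\,(J+\chi_f\chi_f^*),
$$
where $c>0$ is the contribution of the new vertices. The vectors $\one$ and $\chi_f$ form an
orthogonal basis of eigenvectors, with eigenvalues $4c+2\sum_fd_f$ and $2d_f$ respectively.
These four numbers are distinct because the three degrees $d_f$ are distinct.
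\end{subproof}

Let $R$ be a transversal of $G_\varepsilon$, with middle vertices $(w,a^w)$ and end vertices
$(w,f,i_{w,f})$. The new vertices in $R$ contribute $1+\dots+\ell$ edges. Modulo 2, the number of the
other edges within $R$ is
$$
\sum_{w}\sum_{f\in\partial w}(1+a^w_f+i_{w,f})+\sum_{f=ww'}\big(1+i_{w,f}+i_{w',f}+\varepsilon[f=f_0]\big).
$$
Each $i_{w,f}$ occurs twice, and each $a^w$ has even weight. Hence the parity of $e(R)$ equals $\varepsilon$ plus
a constant that depends only on $\Theta$. Exactly one of $G_0$ and $G_1$ is therefore odd.
\qed

\section{Graphs of bounded eigenvalue multiplicity}\label{s:mult}

Isomorphism of graphs of bounded eigenvalue multiplicity is decidable in polynomial time \cite{BGM},
while no fixed dimension of WL suffices even for multigraphs with simple spectrum \cite{HDS}.
On graphs of bounded multiplicity, $\ML+\eig$ is as expressive as possible. The next theorem is not
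a statement about efficiency, since most of the work is left to a pointwise function.
Unlike Theorem~\ref{thm:upper}, it uses the fact that eigenvectors are indexed by vertices.

\begin{theorem}\label{thm:mult}
Let $\mathcal{P}$ be a graph property such that all eigenvalues of all graphs in $\mathcal{P}$ have multiplicity
at most $\mu$. Then $\mathcal{P}$ is expressed by a sentence of $\ML+\eig$ with $\mu$ calls of $\eig$
and suitable pointwise functions.
\end{theorem}

\begin{proof}
The first call gives the vector $c=\ray(A,\eig(A))$ of eigenvalues. We test whether each value occurs
in $c$ at most $\mu$ times, and multiply the final result by the outcome, which does not depend on the run.
Assume that the test succeeds.

Given a real vector $c$, group the vertices into classes of equal $c$-value and set
$$
r(x)=|\{y:c(y)<c(x)\}|,\qquad P(x,y)=\frac{[c(x)=c(y)]}{|\{z:c(z)=c(x)\}|},\qquad M=2\diag(r)+P.
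$$
A class of size $s$ with $r$-value $r_0$ contributes to the spectrum of $M$ the eigenvalue $2r_0+1$ once
and the eigenvalue $2r_0$ with multiplicity $s-1$. Different classes have different $r$-values.
Thus, replacing $c$ by $\ray(M,\eig(M))$ decreases the size of the largest class by one, unless this size is
already 1. After $\mu-1$ such steps, the vector $r$ formed from the final $c$ is a bijection from $V$ to
$\{0,\dots,n-1\}$.

Now compute $n$ and the number $\sum_{x,y}A(x,y)\,2^{nr(x)+r(y)}$. Together they encode an isomorphic copy
of the input graph. It remains to apply the function that returns 1 on the codes of the graphs in
$\mathcal{P}$ and 0 elsewhere.
\end{proof}

\begin{corollary}\label{cor:iso}
For every $n$-vertex graph $G$, the property of being isomorphic to $G$ is expressible in $\ML+\eig$ with
basic functions and at most $n$ calls of $\eig$.
\end{corollary}

\begin{proof}
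Apply Theorem~\ref{thm:mult} with $\mu=n$ and reject all inputs with a different number of vertices.
The two non-basic functions in the proof then matter only on finite sets of integers, where they agree
with polynomials with rational coefficients.
\end{proof}

\section{A lower bound for cliques}\label{s:lower}

For $k\ge3$, set
$$
q=q_k=2+(k+1)(2^k-2),
$$
so that $q_3=26$.

\begin{theorem}\label{thm:lower}
Let $k\ge3$, $t\ge0$, and $n\ge3q^{t+1}$. There are $n$-vertex graphs $G$ and $H$, where $G$ contains a
$(k+1)$-clique and $H$ does not, such that every $k$-program of spectral depth at most $t$ has a run on $G$
and a run on $H$ with the same output.
\end{theorem}

In particular, $k$-programs of spectral depth $o(\log n)$ do not decide graph isomorphism.
Before the proof, we record two consequences for matrix expressions.

\begin{corollary}\label{cor:clique}
The existence of a $4$-clique is not expressible in $\ML+\inv+\eig$, whatever pointwise functions are allowed.
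A sentence that is correct on all $n$-vertex graphs has spectral depth greater than $\log_{26}(n/3)-1$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:lower} for $k=3$ with Lemma~\ref{lem:translate}.
\end{proof}

Together with Corollary~\ref{cor:answer}, this shows that $\ML+\eig$ is incomparable with every logic
between first-order logic and fixed-point logic with counting.

Let $\mathcal{L}_t$ be the class of graph properties expressible in $\ML+\inv+\eig$ with arbitrary pointwise
functions and spectral depth at most $t$. Thus $\mathcal{L}_0$ corresponds to $\ML+\inv$.

\begin{corollary}\label{cor:hierarchy}
In the chain $\mathcal{L}_0\subseteq\mathcal{L}_1\subseteq\mathcal{L}_2\subseteq\cdots$, the first inclusion
is strict, and so are infinitely many others.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:upper}. For the second, let $G$ be given by
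Theorem~\ref{thm:lower} for $k=3$ and $t$. The property of being isomorphic to $G$ is not in $\mathcal{L}_t$,
but by Corollary~\ref{cor:iso} it belongs to a higher level.
\end{proof}

\subsection{The construction and the main lemma}\label{ss:construction}

\paragraph{Construction.}
We use the variant of the Cai-F\"urer-Immerman construction without end vertices \cite{Fuerer01}.
The \emph{base graph} is the complete graph on $\{0,\dots,k\}$. As before, $\partial w$ is the set of its edges
at $w$. Let $Y_w$ be the group of even-weight vectors in $\bF_2^{\partial w}$, and let $X$ be the disjoint
union of the sets $Y_w$. Note that $|X|=(k+1)2^{k-1}\le q$.

For $\varepsilon\in\bF_2$, define a graph $X_\varepsilon$ on $X$ as follows. Each $Y_w$ is an independent set.
For a base edge $f=ww'$, the vertices $a\in Y_w$ and $b\in Y_{w'}$ are adjacent if
$a_f+b_f=\varepsilon[f=f_0]$, where $f_0=\{0,1\}$. The zero vectors form a $(k+1)$-clique in $X_0$.
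A $(k+1)$-clique in $X_1$ would consist of one vector from each $Y_w$, and the weights of these vectors would
have an odd sum. Hence $X_1$ has no such clique. For $k=3$, the graphs $X_0$ and $X_1$ are the
$4\times4$ rook's graph and the Shrikhande graph.

Let $\Gamma$ be the cycle space of the base graph over $\bF_2$. The restriction map $\Gamma\to Y_w$ is
surjective, as one sees from the triangles through $w$. So $\Gamma$ acts transitively on each $Y_w$ by
translations, and this is an action by automorphisms of $X_0$ and of $X_1$.
Let $\widehat Y_w$ be the group of characters of $\Gamma$ that factor through $Y_w$. It contains
$\chi_f(\gamma)=(-1)^{\gamma_f}$ for each $f\in\partial w$, and these $k$ characters are distinct and
nontrivial. Moreover,
\begin{equation}\label{eq:shared}
\widehat Y_w\cap\widehat Y_{w'}=\{1,\chi_{ww'}\}\qquad\text{for }w\ne w'.
\end{equation}
Indeed, a character in the intersection is trivial on the triangles that contain $w$ and avoid $w'$.
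The restrictions of these triangles span the subgroup $\{a\in Y_w:a_{ww'}=0\}$, which has index 2.

Call a character \emph{local} if it is nontrivial and belongs to some $\widehat Y_w$.
For a local character $\chi$, let $T_\chi$ be the two-element $\Gamma$-set $\Gamma/\ker\chi$.

\paragraph{Main lemma.}
If $\Omega$ is a $\Gamma$-set, then the wreath product $\Gamma\wr S_m$ acts on $\Omega\times[m]$, where
$[m]=\{1,\dots,m\}$, by
$$
(\gamma_1,\dots,\gamma_m;\pi):(\omega,i)\mapsto(\gamma_i\omega,\pi(i)).
$$
A permutation group $\Lambda$ on $V$ is \emph{$m$-standard} if it is given together with an identification
$V=(\Omega\times[m])\sqcup F$ under which $\Lambda$ is $\Gamma\wr S_m$ acting trivially on $F$, and
$\Omega$ is the disjoint union of $X$, fixed points, and orbits of the form $T_\chi$.
The sets $X\times\{i\}$, each identified with $X$, are the \emph{free copies} of $\Lambda$.
We identify permutations with their matrices.

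\begin{lemma}\label{lem:main}
Let $\Lambda$ be $m$-standard, where $m=qm'+1$ and $m'\ge2$. Then $\Lambda$ has an $m'$-standard
subgroup $\Lambda'$ with the following properties.
\begin{enumerate}[\bf 1.]
\item
Every free copy of $\Lambda'$ is a free copy of $\Lambda$, with the same identification with $X$.
\item
For every diagonalizable matrix $M$ that commutes with $\Lambda$, there is a legal value $U$ of $\eig(M)$ that
commutes with $\Lambda'$ and whose columns for each eigenvalue are orthonormal.
\end{enumerate}
\end{lemma}

The subgroup $\Lambda'$ does not depend on $M$. For this reason the lower bound applies to the nesting depth,
and not just to the number of calls. We prove the lemma in Subsection~\ref{ss:main}.

\subsection{Twisting a computation}\label{ss:twist}

Suppose that $\Gamma$ acts on $V$ and that $V$ is partitioned into invariant sets $V_0,\dots,V_k$ such that
the action on $V_w$ factors through $Y_w$. Let $\cA$ be the algebra of all matrices that commute with $\Gamma$.
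Let $\Pi_{w,\chi}$ be the orthogonal projection of $\bC^V$ onto the $\chi$-isotypic subspace of $\bC^{V_w}$.
Every $M\in\cA$ decomposes as
\begin{equation}\label{eq:blocks}
M=\sum_{w,w',\chi}\Pi_{w,\chi}\,M\,\Pi_{w',\chi}.
\end{equation}
By \eqref{eq:shared}, a term with $w\ne w'$ vanishes unless $\chi=1$ or $\chi=\chi_{ww'}$.
For a base edge $f=ww'$, define the \emph{twist} $M^f\in\cA$ by changing the signs of the two terms
$\Pi_{w,\chi_f}M\Pi_{w',\chi_f}$ and $\Pi_{w',\chi_f}M\Pi_{w,\chi_f}$.
Tuples of matrices are twisted componentwise.
For $a\in Y_w$, let $\tau_{w,a}$ be the permutation that acts as $a$ on $V_w$ and fixes all other points.

\begin{lemma}\label{lem:twist}
Let $M\in\cA$, and let $f=ww'$ be a base edge.
\begin{enumerate}[\bf 1.]
\item
$M^f(x,y)=M(x,y)$ unless one of $x,y$ is in $V_w$ and the other is in $V_{w'}$.
\item
$M^f=QMQ$, where $Q=I-2\Pi_{w,\chi_f}$ is an orthogonal reflection.
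\item
If $g\in\partial w\setminus\{f\}$ and $a\in Y_w$ has support $\{f,g\}$, then $\tau_{w,a}M^f\tau_{w,a}=M^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from the definition. Conjugation by $Q$ or by $\tau_{w,a}$ leaves a term of
\eqref{eq:blocks} unchanged unless exactly one of its two base vertices is $w$. In the latter case the term is
nonzero only if its character is 1 or $\chi_h$, where $h\in\partial w$ joins the two base vertices.
Conjugation by $Q$ negates such a term exactly when its character is $\chi_f$, which gives Part~2.
Conjugation by $\tau_{w,a}$ multiplies it by the value of its character at $a$.
It thus negates the terms with characters $\chi_f$ and $\chi_g$ and no others, which gives Part~3.
\end{proof}

Part 2 is an instance of the known correspondence between $\equiv_3$ and unitary conjugation \cite{DSZ,Geerts}.
Part 3 lets Duplicator move the twist away from the pebbles, as in \cite{CFI}.

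\begin{lemma}\label{lem:game}
Let $\cM$ be a tuple of matrices from $\cA$. Then $\cM\equiv_k\cM^{f_0}$, and every $k$-invariant operation
$\Phi$ satisfies $\Phi(\cM^{f_0})=\Phi(\cM)^{f_0}$.
\end{lemma}

\begin{proof}
The permutations $\tau_{w,a}$ generate an abelian group of exponent 2 that preserves each $V_w$.
For $\tau$ in this group and a base edge $f$, call $(\tau,f)$ \emph{admissible} if
$\tau M^f\tau=M^{f_0}$ for all $M\in\cA$. The pair $(\mathrm{id},f_0)$ is admissible.
By Part~3 of Lemma~\ref{lem:twist}, if $(\tau,f)$ is admissible and $g\ne f$ shares the vertex $w$ with $f$,
then $(\tau\tau_{w,a},g)$ is admissible, where $a$ has support $\{f,g\}$.
In particular, every base edge occurs in some admissible pair.

Consider the game on $\cM$ and $\cM^{f_0}$. A base vertex $w$ is \emph{vacant} if $V_w$ contains no pebble.
Call a position \emph{good} if, for some admissible $(\tau,f)$, all pebbled pairs have the form $(x,\tau x)$
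and $f$ has a vacant endpoint. In a good position, pebbled elements $x,y$ satisfy
\begin{equation}\label{eq:good}
M(x,y)=M^f(x,y)=M^{f_0}(\tau x,\tau y)\qquad\text{for all }M\in\cA,
\end{equation}
by Part 1 of Lemma~\ref{lem:twist}. So Duplicator wins if she can keep the position good.

Let $w$ be a vacant endpoint of $f$. After Spoiler picks up a pair, at most $k-1$ pairs remain, so there is a
second vacant base vertex $w'$. If $f\ne ww'$, Duplicator passes to the admissible pair
$(\tau\tau_{w,a},ww')$ described above. This changes $\tau$ only on $V_w$, hence on no pebbled element.
She then plays the current $\tau$ as her bijection. Wherever Spoiler puts the pebbles, $w$ or $w'$ stays vacant.
Thus all good positions are winning. The empty position is good, and so $\cM\equiv_k\cM^{f_0}$.

The matrix $N=\Phi(\cM)$ commutes with $\Gamma$, so its twist is defined. Given $x',y'\in V$, choose a base vertex
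$w$ with $x',y'\notin V_w$ and an admissible pair $(\tau,f)$ with $f\in\partial w$.
Set $x=\tau x'$ and $y=\tau y'$. The position $\{(x,x'),(y,y')\}$ is good, whence
$\Phi(\cM^{f_0})(x',y')=N(x,y)$ by $k$-invariance. By \eqref{eq:good} for $N$, this number equals
$N^{f_0}(x',y')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Set $m_t=2$ and $m_{i}=qm_{i+1}+1$ for $0\le i<t$. Then $m_0\le3q^t$, and hence $|X|\,m_0\le n$.
Let $H$ consist of $m_0$ disjoint copies of $X_1$ and $n-|X|\,m_0$ isolated vertices. This graph has no
$(k+1)$-clique. The group $\Lambda_0=\Gamma\wr S_{m_0}$ is an $m_0$-standard group of automorphisms of $H$,
whose free copies are the copies of $X_1$. Repeated application of Lemma~\ref{lem:main} gives a chain
$$
\Lambda_0\ge\Lambda_1\ge\dots\ge\Lambda_t
$$
in which $\Lambda_i$ is $m_i$-standard. The first free copy of $\Lambda_t$ is a connected component of $H$.
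From now on we identify it with $X$. Let $G$ be obtained from $H$ by replacing $X_1$ with $X_0$ on this component.
Then $G$ contains a $(k+1)$-clique.

\paragraph{The run on $H$.}
Consider a $k$-program of spectral depth at most $t$. We construct a run $\cM=(M_0,M_1,\dots)$ on $H$ in which
every matrix of spectral depth $i$ commutes with $\Lambda_i$. This holds for the adjacency matrix $M_0$ and is
preserved by $k$-invariant operations. When $\eig$ is applied to a diagonalizable matrix, we take the value given
by Part~2 of Lemma~\ref{lem:main}. For other matrices the value is zero. All matrices of the run commute with
$\Lambda_t$.

\paragraph{The run on $G$.}
Let $\Gamma$ act on $V$ as the first factor of the base group of $\Lambda_t$. Its orbits are the sets
$Y_w\subseteq X$, orbits of the form $T_\chi$, and fixed points. Put $Y_w$ into $V_w$, put each orbit $T_\chi$
into $V_w$ for the largest $w$ with $\chi\in\widehat Y_w$, and put the fixed points into $V_k$.
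We are now in the setting of Subsection~\ref{ss:twist}, and all matrices of $\cM$ belong to $\cA$.

\begin{claim}\label{cl:run}
$\cM^{f_0}$ is a run of the program on $G$.
\end{claim}

\begin{subproof}
Since $\chi_{f_0}\in\widehat Y_1$, no orbit $T_{\chi_{f_0}}$ lies in $V_0$. Therefore the matrix
$Q=I-2\Pi_{0,\chi_{f_0}}$ is the reflection in the single vector that equals $(-1)^{a_{f_0}}$ at $a\in Y_0$ and
vanishes outside $Y_0$. All neighbors of $Y_0$ in $H$ lie in $X$. Regarding characters as vectors, the block of
$M_0$ between $Y_0$ and $Y_w$ is $\frac12(J-\chi_{f_0}\chi_{f_0}^*)$ for $w=1$ and
$\frac12(J+\chi_{0w}\chi_{0w}^*)$ for $w>1$. Conjugation by $Q$ changes the minus sign in the first block to a plus
and leaves the others unchanged. Hence $M_0^{f_0}=QM_0Q$ is the adjacency matrix of $G$.

The assignments that use $k$-invariant operations are respected by Lemma~\ref{lem:game}.
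Consider an assignment $U=\eig(M)$. If $M$ is not diagonalizable, then neither is $M^{f_0}=QMQ$, and
$U^{f_0}=0$ is legal. Otherwise $U$ is invertible, and $\Delta=U^{-1}MU$ is a diagonal matrix in $\cA$.
For an eigenvalue $\lambda$, let $I_\lambda$ be the diagonal 0-1 matrix that indicates the columns of $U$ belonging
to $\lambda$. It is a polynomial in $\Delta$, so it also lies in $\cA$. By our choice of $U$,
$$
MU=U\Delta\qquad\text{and}\qquad I_\lambda U^*UI_\lambda=I_\lambda.
$$
By Part 1 of Lemma~\ref{lem:twist}, the twist fixes $\Delta$ and $I_\lambda$. By Part~2, it preserves products,
conjugate transposes, and invertibility. So the same two equations hold for $M^{f_0}$ and the invertible matrix
$U^{f_0}$, which means that $U^{f_0}$ is a legal value of $\eig(M^{f_0})$.
\end{subproof}

By Lemma~\ref{lem:game} we have $\cM\equiv_k\cM^{f_0}$, so the two runs have the same output.
\qed

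\begin{open}\label{open:depth}
What is the least spectral depth of a 3-program that decides the existence of a 4-clique, or that determines the
isomorphism type, for all $n$-vertex graphs? Theorems~\ref{thm:lower} and~\ref{thm:mult} place both quantities
between $\Omega(\log n)$ and $n$. We also do not know whether every inclusion in
Corollary~\ref{cor:hierarchy} is strict.
\end{open}

\subsection{Proof of Lemma \ref{lem:main}}\label{ss:main}

We first define $\Lambda'$. We then show that every eigenspace of $M$ is a permutation module of $\Lambda'$
(Claim~\ref{cl:perm}), and that the underlying sets can be chosen so as to form a partition of $V$
(Claim~\ref{cl:partition}). The parts of this partition will index the columns of $U$.

\paragraph{The subgroup.}
Let $S_0$ be the $\Gamma$-set that contains one orbit $T_\chi$ for each pair $(w,\chi)$ with
$\chi\in\widehat Y_w\setminus\{1\}$, and let $S$ be $S_0$ with one fixed point added. Then
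$|S|=1+(k+1)(2^k-2)=q-1$. Since $m=qm'+1$, we can identify
$$
[m]=\big((\{\star\}\sqcup S)\times[m']\big)\sqcup\{\infty\}.
$$
Let $V=(\Omega\times[m])\sqcup F$ be the identification that comes with $\Lambda$. Let an element
$(\gamma_1,\dots,\gamma_{m'};\pi)$ of $\Gamma\wr S_{m'}$ act on $V$ by
\begin{align*}
(\omega,(\star,j))&\mapsto(\gamma_j\omega,(\star,\pi(j))),\\
(\omega,(s,j))&\mapsto(\omega,(\gamma_js,\pi(j)))\qquad(s\in S),
\end{align*}
fixing $\Omega\times\{\infty\}$ and $F$ pointwise. This permutation carries each set $\Omega\times\{i\}$ onto another
such set by an element of $\Gamma$, so it belongs to $\Lambda$. Let $\Lambda'$ be the group of all these permutations.
It is $m'$-standard: $\Omega$ is replaced by the disjoint union of $\Omega$ and $|\Omega|$ copies of $S$, and $F$ is
replaced by $F\sqcup(\Omega\times\{\infty\})$. Its free copies are the sets $X\times\{(\star,j)\}$.
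This proves Part~1.

\paragraph{The modules.}
For a $\Gamma$-module $N$, let $N^{[m]}$ be the direct sum of $m$ copies of $N$ with the natural action of
$\Gamma\wr S_m$. If $\chi$ is a nontrivial character, then $\chi^{[m]}$ is irreducible, because the base group acts
on it by $m$ distinct characters that $S_m$ permutes transitively. For the trivial character we get the sum of the
trivial module $1$ and the standard module $\St$ of $S_m$. The $\Gamma$-module $\bC^\Omega$ is a sum of trivial and
local characters. Hence every $\Lambda$-submodule $L$ of $\bC^V$ has the form
\begin{equation}\label{eq:L}
L\cong a\cdot1+b\cdot\St+\sum_\chi c_\chi\,\chi^{[m]}
\end{equation}
with nonnegative integer coefficients, where $\chi$ ranges over the local characters.

For a $\Gamma$-set $Z$, let $\langle Z\rangle$ be the permutation module of $\Lambda'$ on $Z\times[m']$.
Let $P$ be the permutation module of $\Lambda'$ on $[m']$. Then
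\begin{equation}\label{eq:basic}
\langle T_\chi\rangle\cong P+\chi^{[m']},\qquad\langle S\rangle\cong P+\langle S_0\rangle.
\end{equation}
The $\Gamma$-module $\bC^{Y_w}$ is the sum of the $2^{k-1}$ characters in $\widehat Y_w$, and so
\begin{equation}\label{eq:S0}
\langle S_0\rangle\cong\langle X\rangle+(k+1)(2^{k-1}-2)\,P.
\end{equation}
Call a $\Lambda'$-set \emph{thin} if each of its orbits is a point, $[m']$, or $T_\chi\times[m']$ for a local
character~$\chi$.

\begin{claim}\label{cl:perm}
As a $\Lambda'$-module, every $\Lambda$-submodule $L$ of $\bC^V$ is isomorphic to the permutation module of a thin
set. If $\Lambda$ acts nontrivially on $L$, then $L$ is also isomorphic to the permutation module of the disjoint
union of $X\times[m']$ and a thin set.
\end{claim}

\begin{subproof}
The module $\chi^{[m]}$ has a basis indexed by $[m]$. By the definition of $\Lambda'$, the basis vectors with
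indices $(\star,j)$ span a copy of $\chi^{[m']}$, those with indices $(s,j)$ are permuted without signs, and the
one with index $\infty$ is fixed. The same applies to the trivial character. Writing $\Res$ for restriction to
$\Lambda'$, we obtain
$$
\Res\chi^{[m]}\cong\chi^{[m']}+\langle S\rangle+1,\qquad \Res\St\cong P+\langle S\rangle.
$$
Let $L$ be as in \eqref{eq:L}, and put $c=\sum_\chi c_\chi$. Using \eqref{eq:basic}, we get
$$
\Res L\cong(a+c)\cdot1+2b\,P+\sum_\chi c_\chi\langle T_\chi\rangle+(b+c)\langle S_0\rangle,
$$
which is the permutation module of a thin set. If $\Lambda$ acts nontrivially on $L$, then $b+c\ge1$, and we can
rewrite one summand $\langle S_0\rangle$ by \eqref{eq:S0}.
\end{subproof}

Now let $M$ be a diagonalizable matrix that commutes with $\Lambda$. Its eigenspaces $L_1,\dots,L_r$ are
$\Lambda$-submodules, and $\bC^V$ is their direct sum.

\begin{claim}\label{cl:partition}
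$V$ has a partition into $\Lambda'$-invariant sets $W_1,\dots,W_r$ such that $\bC^{W_i}\cong L_i$ as
$\Lambda'$-modules for all $i$.
\end{claim}

\begin{subproof}
The group $\Lambda$ acts nontrivially on at least one eigenspace, say on $L_1$. By Claim~\ref{cl:perm}, there are
$\Lambda'$-sets $Z_i$ with $\bC^{Z_i}\cong L_i$ such that $Z_2,\dots,Z_r$ are thin and $Z_1$ is the disjoint union
of $X\times[m']$ and a thin set. Thus $Z=Z_1\sqcup\dots\sqcup Z_r$ consists of one copy of $X\times[m']$ and a thin
set. The same is true of $V$, because $\Lambda'$ is $m'$-standard. Since $\bC^Z\cong\bC^V$, the two thin sets have
isomorphic permutation modules.

The characters of the modules $1$, $P$, and $\langle T_\chi\rangle$ are linearly independent. Indeed, $P$ has a
nontrivial irreducible constituent because $m'\ge2$, and the irreducible module $\chi^{[m']}$ occurs in
$\langle T_\chi\rangle$ and in none of the others. So the two thin sets have equally many orbits of each kind.
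It follows that $Z$ and $V$ are isomorphic $\Lambda'$-sets, and we let $W_i$ be the image of $Z_i$ under an
isomorphism.
\end{subproof}

Both $\bC^{W_i}$ and $L_i$ are unitary representations of $\Lambda'$ with respect to the standard inner product of
$\bC^V$. Being isomorphic, they are unitarily isomorphic. Choose an equivariant isometry of $\bC^{W_i}$ onto $L_i$ for
each $i$, and let $U$ be the linear map on $\bC^V$ that restricts to these isometries. Then $U$ commutes with
$\Lambda'$, and its columns with indices in $W_i$ form an orthonormal basis of $L_i$. Hence $U$ is a legal value of
$\eig(M)$, as required in Part~2.
\qed

\end{document}
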